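\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\cl}{cl}

\title[Real phase structures and matroid orientations]
{A short proof that real phase structures on matroid fans are matroid orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C40 (Primary), 05B35, 14T15 (Secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rau, Renaudineau and Shaw that the
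orientations of a matroid are in bijection with the real phase structures on its fan.

Each signed circuit is read off from a few cones of the fan. A parity count and a
sorting argument then show that it is orthogonal to the signed cocircuits. Of the
theory of oriented matroids, the proof uses only the definition by orthogonality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns real phase structures on the fan $\Sigma_M$ of a matroid $M$. Such a
structure attaches a set of sign vectors to every maximal chain of flats, in such a way
that a parity condition holds in codimension one, see Definition~\ref{def:phase}. An
orientation $\M$ of $M$ gives an example $\E_\M$, in which a chain receives the topes
adjacent to it. Our purpose is to give a simpler proof of the following theorem of Rau,
Renaudineau and Shaw.

\begin{thm}[{\cite[Theorem 1.1]{RRS22}}]\label{thm:main}
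For every matroid $M$, the map $\M\mapsto\E_\M$ is a bijection from the orientations of
$M$ to the real phase structures on $\Sigma_M$.
\end{thm}

Fans attached to oriented matroids were studied earlier by Ardila, Klivans and Williams
\cite{AKW06} and by Celaya \cite{Cel19}. Real phase structures are the input for
patchworking in higher codimension \cite{RRS23}, \cite{BLR22}. For recent work on real
tropical linear spaces and on phase structures over other fields, see \cite{ORS26} and
\cite{Tig26}.

The main point of Theorem~\ref{thm:main} is surjectivity, and the only earlier proof we
know is the original one. It develops deletion, contraction and real subfans for real
phase structures, and matches real subfans with oriented matroid quotients. It then runs
a double induction on rank and corank. The inductive step needs the factorisation of
corank one quotients due to Richter-Gebert and Ziegler \cite{RZ94}, together with
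uniqueness statements for extensions of matroids and of real phase structures.

We instead write down the orientation and check it. A circuit $C$ is signed using only
$|C|-1$ chains of flats. If some chain contradicted this signing, an exchange move would
sort it into one of the chosen chains while preserving the contradiction. Surjectivity
thus comes down to Lemma~\ref{lem:exchange} and Proposition~\ref{prop:circuit}. None of
the tools listed above is needed, and neither is a local-to-global theorem such as
modular elimination. We also prove directly that the map is well defined and injective,
where \cite{RRS22} appeals to Zaslavsky's formula, the diamond property, and the fact
that topes determine an oriented matroid.

Several ingredients come from earlier work. The description of orientations by
orthogonality is due to Bland and Las Vergnas \cite{BL78}. The map $\M\mapsto\E_\M$ is
that of \cite{RRS22}. The rule~\eqref{eq:sign}, which we use as a definition, appears in
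\cite[Section 3.4]{RRS22} as a property of an orientation already known to exist.
Lemma~\ref{lem:exchange} takes the place of the necklaces of \cite[Section 2.3]{RRS22},
and its proof resembles a count in \cite[Section 2.4]{RRS22}. The words by which we sort
are a variant of the labelling of geometric lattices by Stanley \cite{Sta74} and
Bj\"orner \cite{Bjo80}, and the chosen chains come from bases without broken circuits, as
in \cite{Bjo92}.

Section~\ref{sec:phase} recalls real phase structures and proves the exchange lemma.
Section~\ref{sec:main} constructs $\E_\M$ in Subsection~\ref{sub:forward}, signs the
circuits in Subsection~\ref{sub:circuits}, and deduces the theorem in
Subsection~\ref{sub:proof}. Subsection~\ref{sub:covectors} is not needed for the proof.
It recalls, for readers who prefer the covector axioms, how these follow from
orthogonality.

\section{Real phase structures}\label{sec:phase}

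\subsection{Real phase structures on fans}

Write $\Z_2=\Z/2\Z$. For a rational cone $\sigma\subseteq\R^n$, let
$L(\sigma)\subseteq\Z_2^n$ be the reduction modulo $2$ of the lattice of integer points
in the linear span of $\sigma$.

\begin{definition}[\cite{RRS22}]\label{def:phase}
A \emph{real phase structure} on a pure-dimensional rational fan in $\R^n$ assigns a set
$\E(\sigma)\subseteq\Z_2^n$ to each maximal cone $\sigma$, so that
\begin{enumerate}
\item $\E(\sigma)$ is a coset of $L(\sigma)$;
\item if $\tau$ is a cone of codimension one and $\varepsilon\in\Z_2^n$, then
$\varepsilon\in\E(\sigma)$ for an even number of the maximal cones $\sigma\supseteq\tau$.
\end{enumerate}
\end{definition}

\subsection{Matroid fans and sign vectors}

Let $M$ be a matroid of rank $d$ on a finite set $E$. By the convention of \cite{RRS22},
removing the loops of $M$ does not change $\Sigma_M$. It does not change the set of
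orientations either, since a loop lies in no cocircuit and in no circuit other than its
own. If $d=0$, both sets in Theorem~\ref{thm:main} have one element. From now on, $M$ is
therefore loopfree and $d\geq1$.

A \emph{flag} will always mean a maximal chain of flats
\[
\F=\{\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_d=E\}.
\]
Its \emph{blocks} are the sets $B_p=F_p\setminus F_{p-1}$ for $1\le p\le d$. The blocks of
a flag $\F'$ are written $B'_p$. For $0<p<d$, the \emph{$p$-neighbours} of $\F$ are the
flags containing every $F_q$ with $q\neq p$, including $\F$ itself. By the covering axiom
for flats, their $p$-th blocks partition $F_{p+1}\setminus F_{p-1}$. In particular,
$B'_p\subseteq B_{p+1}$ for every $p$-neighbour $\F'\neq\F$.

The fan $\Sigma_M\subseteq\R^E$ has one maximal cone for each flag $\F$. It is generated
by $v_{F_1},\dots,v_{F_{d-1}}$ and $\pm v_E$, where $v_F$ is minus the indicator vector
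of $F$ \cite{AK06}. The span of this cone consists of the vectors that are constant on
each block. A cone of codimension one arises by omitting one flat $F_p$ with $0<p<d$, and
the maximal cones containing it are those of the $p$-neighbours of $\F$.

We identify $\Z_2^E$ with $\{\pm1\}^E$ by $\varepsilon\mapsto(-1)^\varepsilon$. To
\emph{flip} a set $A\subseteq E$ is to negate the coordinates in $A$. A real phase
structure on $\Sigma_M$ is then a choice of $\E(\F)\subseteq\{\pm1\}^E$ for every flag
$\F$, such that the following hold.
\begin{itemize}
\item[(R1)] The set $\E(\F)$ consists of the $2^d$ vectors obtained from a single vector
by flipping blocks of $\F$.
\item[(R2)] For $0<p<d$, each $T\in\{\pm1\}^E$ lies in $\E(\F')$ for an even number of
$p$-neighbours $\F'$ of $\F$.
\end{itemize}

\subsection{The exchange lemma}

The next lemma is the only consequence of (R2) that we need.

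\begin{lemma}\label{lem:exchange}
Let $\E$ be a real phase structure on $\Sigma_M$. Let $T\in\E(\F)$ and $0<p<d$, and
suppose that $S\subseteq E$ meets $B_{p+1}$. Then there are a $p$-neighbour $\F'$ of $\F$
and a vector $T'\in\E(\F')$ such that
\[
T'=T\text{ on }S,\qquad B'_p\subseteq B_{p+1},\qquad B'_p\cap S\neq\emptyset .
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of vectors in $\{\pm1\}^E$ that agree with $T$ outside
$B_{p+1}\setminus S$. By (R2), the sum of $|U\cap\E(\F')|$ over all $p$-neighbours $\F'$
is even. The set $B_{p+1}\setminus S$ contains no block of $\F$, so $U\cap\E(\F)=\{T\}$.
Hence $|U\cap\E(\F')|$ is odd for some $\F'\neq\F$, and for this flag
$B'_p\subseteq B_{p+1}$. If $B'_p$ missed $S$, flipping it would be an involution of
$U\cap\E(\F')$ without fixed points. So $B'_p$ meets $S$, and any $T'\in U\cap\E(\F')$
will do.
\end{proof}

\section{Orientations and real phase structures}\label{sec:main}

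\subsection{From orientations to real phase structures}\label{sub:forward}

Two sign vectors $X,Y\in\{0,\pm1\}^E$ are \emph{orthogonal} if the products $X_eY_e$ are
all zero or include both $+1$ and $-1$. The \emph{composition} $X\circ Y$ equals $X$ on
the support of $X$ and equals $Y$ elsewhere. We write $X\setminus F$ for the vector
obtained from $X$ by setting the coordinates in $F$ to zero. Recall that the cocircuits
of $M$ are the complements of its hyperplanes.

\begin{definition}\label{def:orientation}
An \emph{orientation} $\M$ of $M$ consists of a pair $\pm X$ of sign vectors with support
$C$ for each circuit $C$, and a pair $\pm Y$ with support $D$ for each cocircuit $D$, such
that every $X$ is orthogonal to every $Y$. These vectors are the \emph{signed circuits}
and \emph{signed cocircuits}. A \emph{covector} is a sign vector orthogonal to all signed
circuits.
\end{definition}

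This is one of the standard equivalent definitions of an oriented matroid with underlying
matroid $M$ and of its covectors, see \cite{BL78} and
\cite[Theorem 3.4.3 and Section 3.7]{BLSWZ99}. For a flag $\F$, the set of adjacent topes
is
\[
\E_\M(\F)=\bigl\{\,T\in\{\pm1\}^E : T\setminus F
\text{ is a covector for every }F\in\F\,\bigr\}.
\]
Below we use that every circuit of a contraction $M/F$ has the form $C\setminus F$ for a
circuit $C$ of $M$.

\begin{lemma}\label{lem:covectors}
Let $\M$ be an orientation of $M$.
\begin{itemize}
\item[(a)] Negatives and compositions of covectors are covectors, and every flat is the
zero set of a covector.
\item[(b)] Let the flat $G$ cover the flat $F$. If two covectors vanish on $F$ and are
nowhere zero on $G\setminus F$, then their restrictions to $G\setminus F$ are equal or
opposite.
\end{itemize}
\end{lemma}

\begin{proof}
Orthogonality to a fixed vector is preserved by negation and composition. A flat is an
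intersection of hyperplanes, so it is the zero set of a composition of signed cocircuits.
This proves (a). For (b), let $e,f\in G\setminus F$ be distinct. They are parallel in
$M/F$, so some signed circuit $X$ has support $\{e,f\}$ outside $F$. Each of the two
covectors $Y$ then satisfies $Y_eY_f=-X_eX_f$.
\end{proof}

\begin{proposition}\label{prop:forward}
For every orientation $\M$ of $M$, the map $\E_\M$ is a real phase structure.
\end{proposition}

\begin{proof}
(R1). Choose covectors $Z^1,\dots,Z^d$ with zero sets $F_0,\dots,F_{d-1}$. The
compositions $T=(\pm Z^d)\circ\dots\circ(\pm Z^1)$ are the $2^d$ vectors that equal
$\pm Z^p$ on each block $B_p$. They lie in $\E_\M(\F)$, because $T\setminus F_p$ is the
composition of the first $d-p$ factors. By Lemma~\ref{lem:covectors}(b), no other vector
does.

(R2). This is an instance of the diamond property \cite[Theorem 4.1.14]{BLSWZ99}, which
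we verify directly. We may assume $T\in\E_\M(\F)$. Let $H_0=F_p,H_1,\dots,H_k$ be the
flats strictly between $F_{p-1}$ and $F_{p+1}$, so that $k\geq1$, and put
$A_i=H_i\setminus F_{p-1}$. It suffices to show that $T\setminus H_i$ is a covector for
exactly one $i\geq1$.

Let $Y^i$ be a covector with zero set $H_i$, taking $Y^0=T\setminus H_0$. Comparing it
with $T\setminus F_{p-1}$ by Lemma~\ref{lem:covectors}(b) gives signs $s_{ij}$, for
$j\neq i$, such that $Y^i=s_{ij}T$ on $A_j$. We have $s_{0j}=1$. For $i\geq1$, negate
$Y^i$ if necessary so that $s_{i0}=1$. Then $T\setminus H_i$ is a covector if and only if
$s_{ij}=1$ for all $j\ne i$. Indeed, this condition is necessary by
Lemma~\ref{lem:covectors}(b) applied to $H_i\subsetneq F_{p+1}$, and it implies
$T\setminus H_i=(T\setminus F_{p+1})\circ Y^i$.

Pick $e_i\in A_i$ for each $i$. For distinct $i,j,l$, the set $\{e_i,e_j,e_l\}$ is a
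circuit of $M/F_{p-1}$, so it is the support outside $F_{p-1}$ of a signed circuit $X$.
Put $x_m=X_{e_m}T_{e_m}$ for $m=i,j,l$. Orthogonality with $T\setminus F_{p-1}$ says that
these three signs are not all equal. Orthogonality with $Y^i$ says that
$s_{ij}s_{il}=-x_jx_l$, and similarly for $Y^j$ and $Y^l$. Hence exactly one of
\[
s_{ij}s_{il},\qquad s_{ji}s_{jl},\qquad s_{li}s_{lj}
\]
is negative. Taking $l=0$ gives $s_{ij}=-s_{ji}$, so the arrows $i\to j$ with $s_{ij}=1$
form a tournament on $\{1,\dots,k\}$. A directed triangle would make all three products
negative. The tournament is therefore a linear order, and has exactly one source.
\end{proof}

\subsection{From real phase structures to signed circuits}\label{sub:circuits}

\begin{proposition}\label{prop:circuit}
Let $\E$ be a real phase structure on $\Sigma_M$ and let $C$ be a circuit of $M$. There
is a sign vector $X$ with support $C$ that is orthogonal to $T\setminus F$ for all flags
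$\F$, all $F\in\F$ and all $T\in\E(\F)$.
\end{proposition}

\begin{proof}
Choose $c\in C$ and extend $C\setminus c$ to a basis. Name the elements so that this
basis is $\{1,\dots,d\}$ and $c=d+1$. Then $C$ is the only circuit in
$S=\{1,\dots,d+1\}$. For $i\in C\setminus c$, let $\G^i$ be the flag whose flat of rank
$p$ is spanned by the $p$ smallest elements of the basis $S\setminus i$. Its hyperplane
$\cl(S\setminus\{i,c\})$ contains neither $i$ nor $c$. By (R1), the product $T_iT_c$ is
therefore constant on $\E(\G^i)$, and we can define $X$ on $C$ by
\begin{equation}\label{eq:sign}
X_c=1,\qquad X_i=-T_iT_c\quad\text{for }T\in\E(\G^i).
\end{equation}

Call a triple $(\F,F,T)$ with $F\in\F$ and $T\in\E(\F)$ \emph{bad} if $C\not\subseteq F$
and $T=X$ on $C\setminus F$. Since $\E(\F)$ is closed under negation, we have to show
that no triple is bad. Give each flag the word $(w_1,\dots,w_d)$, where
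\[
w_p=\begin{cases}\max(B_p\cap S)&\text{if $B_p$ meets $S$,}\\
\infty&\text{otherwise.}\end{cases}
\]
Suppose that bad triples exist, and take one whose word is lexicographically smallest.

\emph{Case 1: $w_1\le\dots\le w_d$.} As $S$ spans $M$, it meets $B_d$, so all the $w_p$
are finite. Then $F_p=\cl\{w_1,\dots,w_p\}$ for every $p$. The basis
$\{w_1,\dots,w_d\}\subseteq S$ contains $c=\max S$, so it is $S\setminus i$ for some
$i\in C\setminus c$. Thus $\F=\G^i$. Since $F\neq E$, both $i$ and $c$ lie in
$C\setminus F$. This gives $T_iT_c=X_iX_c=X_i$, contradicting \eqref{eq:sign}.

\emph{Case 2: $w_1\le\dots\le w_p>w_{p+1}$ for some $0<p<d$.} We first arrange that
$F\neq F_p$. Suppose $F=F_p$. Then $S\cap F_p$ does not contain $C$, so it is independent
and has at most $p$ elements. If $B_p$ meets $S$, then so do $B_1,\dots,B_{p-1}$, because
$w_1\le\dots\le w_p<\infty$. Hence $B_p$ contains at most one element of $S$. After
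flipping $B_p$ in $T$ if necessary, we have $T=X$ on $C\setminus F_{p-1}$. We may
therefore replace $F$ by $F_{p-1}$, keeping the same flag.

The set $S$ meets $B_{p+1}$, since $w_{p+1}<w_p$. Let $\F'$ and $T'$ be given by
Lemma~\ref{lem:exchange}. The triple $(\F',F,T')$ is bad, because $F\in\F'$ and $T'=T$ on
$S\supseteq C$. Its word begins with $w_1,\dots,w_{p-1},w'_p$, where
$w'_p\le w_{p+1}<w_p$. This contradicts minimality.
\end{proof}

\begin{example}
Let $M=U_{2,3}$ and $C=S=\{1,2,3\}$. By (R1), the set attached to the flag through
$\{i\}$ is given by an equation $T_jT_k=\gamma_i$, where $\{i,j,k\}=\{1,2,3\}$. Condition
(R2) says that $\gamma_1\gamma_2\gamma_3=-1$. The flags through $\{1\}$ and $\{2\}$ have
the increasing words $(1,3)$ and $(2,3)$, and they define $X=(-\gamma_2,-\gamma_1,1)$. The
remaining flag has the word $(3,2)$. Its vectors satisfy $T_1T_2=\gamma_3=-X_1X_2$, as
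Proposition~\ref{prop:circuit} requires.
\end{example}

\subsection{The proof of Theorem \ref{thm:main}}\label{sub:proof}

\begin{proof}
The map $\M\mapsto\E_\M$ is well defined by Proposition~\ref{prop:forward}.

For injectivity, let $T\in\E_\M(\F)$. If $\F$ contains the hyperplane $H$, then the signed
cocircuits with zero set $H$ are $\pm(T\setminus H)$, by Lemma~\ref{lem:covectors}(b). If
$e,f$ are distinct elements of a circuit $C$ and $\F$ contains
$F=\cl(C\setminus\{e,f\})$, then $C\setminus F=\{e,f\}$. The signed circuits with support
$C$ thus satisfy $X_eX_f=-T_eT_f$. Every flat lies in a flag, so $\E_\M$ determines $\M$.

For surjectivity, let $\E$ be a real phase structure. Sign each circuit by $\pm X$, with
$X$ as in Proposition~\ref{prop:circuit}. For each hyperplane $H$, choose a flag $\F\ni H$
and $T\in\E(\F)$, and sign the cocircuit $E\setminus H$ by $\pm(T\setminus H)$. By
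Proposition~\ref{prop:circuit}, these signings are orthogonal, so they form an
orientation $\M$ of $M$. The same proposition says that $\E(\F)\subseteq\E_\M(\F)$ for
every flag $\F$. Both sets have $2^d$ elements, and so $\E=\E_\M$.
\end{proof}

\subsection{From orthogonality to the covector axioms}\label{sub:covectors}

In \cite{RRS22}, oriented matroids are introduced by the covector axioms. We recall the
classical argument \cite{Min66}, \cite{BL78} that derives these from
Definition~\ref{def:orientation}, so that the orientation just constructed can be checked
against them without any reference.

The zero set of a covector is a flat, since no circuit has exactly one element outside
it. In view of Lemma~\ref{lem:covectors}(a), only the elimination axiom remains. Let
$Y,Y'$ be covectors, let $D=\{f: Y_f=-Y'_f\neq0\}$, and let $e\in D$. We need a covector
that vanishes at $e$ and agrees with $Z=Y\circ Y'$ outside $D$.

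Consider a partition $E=P\sqcup Q\sqcup R$ with $Z$ nowhere zero on $P$, and let
$a\in P$. We claim that some signed circuit vanishing on $Q$, or some signed cocircuit
vanishing on $R$, agrees with $Z$ at $a$ and is nowhere opposite to $Z$ on $P$. For
$P=\{a\}$ this holds because either $a\in\cl(R)$ or some hyperplane contains $R$ but not
$a$. Otherwise pick $f\in P\setminus a$ and use induction on $|P|$ twice, moving $f$ once
to $R$ and once to $Q$. If neither outcome proves the claim, the first is a signed circuit
and the second is a signed cocircuit, and both are opposite to $Z$ at $f$. Their
coordinatewise product is then nonnegative, and positive at $a$. This contradicts
orthogonality.

Now take $Q=D\setminus e$ and $R=\{e\}\cup\{f:Z_f=0\}$. The covectors $Y\circ Y'$ and
$Y'\circ Y$ agree with $Z$ outside $D$ and are opposite at $e$. A signed circuit as in
the claim would fail to be orthogonal to one of them. So each $a\in P$ yields a signed
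cocircuit, and the composition of these is the required covector.

\end{document}
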